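\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\dv}{div}
\newcommand{\GSA}{\mathsf{GSA}}
\newcommand{\Dil}{\mathsf{Dil}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Polytopes of small Gaussian measure:\\ Reverse isoperimetry and Multiplicative invariance principles}
\author{Claude}
\date{Autonomous unpublished manuscript}
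\maketitle

\begin{abstract}
A theorem of Nazarov bounds the Gaussian surface area of an $m$-facet polytope by $O(\sqrt{\log m})$ in every dimension. This bound does not decrease with the Gaussian measure of the polytope, so it gives only additive control of the boundary and says little about rare events. In this work, we determine the dependence on the measure for polytopes containing the unit ball. If the measure is $e^{-t}$, then the surface area is $O\big(e^{-t}\,t\log(e+m/t)\big)$, and this is attained up to a constant whenever $C\log\log m\le t\le m/150$. In particular, the correct dependence on $m$ for small polytopes is logarithmic, with no square root.

Two further contributions surround this theorem. First, we prove a dilation inequality which holds for every polytope and is tight up to a constant for all $0<t\le m/3$. Second, we prove an invariance principle with \emph{multiplicative} error between the Boolean cube and Gaussian space for regular polytopes containing a ball around the origin. As applications, we bound the lower tail of Gaussian maxima with arbitrary covariance, and we approximately count the solutions of regular integer programs whose solution density is stretched-exponentially small.
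\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

How much Gaussian mass can lie near the boundary of a polytope? An \emph{$m$-facet polytope} is a possibly unbounded set
\begin{equation}\label{eq:polytope}
K=\{x\in\R^n:\ \ip{a_j}{x}\le\theta_j\ \text{ for all } j\in[m]\},\qquad \|a_j\|=1,
\end{equation}
where redundant inequalities are allowed. We write $\gamma(K)$ for its standard Gaussian measure. Its \emph{Gaussian surface area} $\GSA(K)$ is the integral of the Gaussian density over $\partial K$. Upper bounds on $\GSA(K)$ are called reverse isoperimetric inequalities. They are used in learning theory~\cite{KOS08}, pseudorandomness~\cite{HKM12} and high-dimensional statistics~\cite{CCK17}, because they control the error of replacing the indicator of $K$ by a smooth function.

When $K$ is a rare event, this error has to be compared with $\gamma(K)$ itself. The quantity that matters is then the ratio $\GSA(K)/\gamma(K)$. In this work we find the largest possible order of this ratio, and we use it to transfer small probabilities between the Boolean cube and Gaussian space.

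\subsection{Prior work and conceptual challenges}

\subsubsection{Prior work}

Ball~\cite{Bal93} showed that every convex set in $\R^n$ has Gaussian surface area $O(n^{1/4})$, and Nazarov~\cite{Naz03} showed that this is tight. For $m$-facet polytopes Nazarov proved the dimension-free bound
\begin{equation}\label{eq:nazarov}
\GSA(K)\le\sqrt{2\ln m}+2,
\end{equation}
whose proof appears in the work of Klivans, O'Donnell and Servedio~\cite{KOS08}. De, Nadimpalli and Servedio studied the rate at which $\gamma(K)$ grows under dilation, which they call total convex influence~\cite{DNS22}. They showed that it is $O(\log m)$ for $m$-facet polytopes~\cite{DNS24}. These two bounds are the closest predecessors of ours. Both are tight when $\gamma(K)=1/2$. After division by $\gamma(K)=e^{-t}$, both become exponential in $t$.

Harsha, Klivans and Meka~\cite{HKM12} combined Eq.~\eqref{eq:nazarov} with the Lindeberg method. They proved that the Boolean and Gaussian measures of a regular polytope agree up to an additive error that is polylogarithmic in $m$ and polynomial in the regularity parameter. The central limit theorems of Chernozhukov, Chetverikov and Kato~\cite{CCK13,CCK17} and the generator of O'Donnell, Servedio and Tan~\cite{OST19} also have additive error. Relative-error approximations have been obtained for the upper tail of a maximum, that is, for the complement of a large polytope~\cite{KMB21}.

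\subsubsection{Polytopes of small measure: Conceptual challenges}

Three things stand in the way of a bound that is polynomial in $t$.
\begin{enumerate}
\item \textbf{Thin polytopes:} The slab $\{|x_1|\le r\}$ has constant surface area and measure $O(r)$. Some assumption excluding thin sets is therefore necessary. We assume that $K$ contains a ball.
\item \textbf{The comparison set:} The proof of Eq.~\eqref{eq:nazarov} charges the boundary to mass \emph{outside} $K$, which may exceed $\gamma(K)$ by a factor exponential in $t$.
\item \textbf{Log-concavity:} Let $K_\delta$ be obtained from $K$ by replacing every $\theta_j$ with $\theta_j+\delta$. The function $\delta\mapsto\ln\gamma(K_\delta)$ is concave, so its slope at $\delta>0$ is at most $t/\delta$. This controls the enlargements of $K$, but gives no bound at $\delta=0$.
\end{enumerate}
We have not seen the problem posed as a formal conjecture. To our knowledge, however, no bound on $\GSA(K)/\gamma(K)$ of the form $\mathrm{poly}(t,\log m)$ was known for polytopes containing the unit ball.

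\subsection{Our main result}

For $t>0$, let
\[
\psi_m(t)=t\,\ln\Big(e+\frac mt\Big).
\]
Throughout, $c,C,C',C_0$ denote positive absolute constants, and the unit ball is centered at the origin.

\begin{result}[Reverse isoperimetry for small polytopes]\label{res:gsa}
Every $m$-facet polytope $K$ that contains the unit ball and has $\gamma(K)=e^{-t}$ satisfies
\[
\GSA(K)\le 70\,\psi_m(t)\cdot\gamma(K).
\]
For all large $m$ and all $C\ln\ln m\le t\le m/150$, some such polytope has $\GSA(K)\ge c\,\psi_m(t)\cdot\gamma(K)$.
\end{result}

Cubes suggest that the largest ratio should be $t\sqrt{\log(e+m/t)}$, in line with Eq.~\eqref{eq:nazarov}. Result~\ref{res:gsa} shows that this guess is wrong. Our matching examples are double pyramids over an orthant.

\subsection{Sketch of Nazarov's argument}

Over the $j$th facet, erect the prism of points whose nearest point in $K$ lies in the relative interior of that facet. The Gaussian area of the facet is $O(1+|\theta_j|)$ times the measure of the prism. The prisms are disjoint, so facets within distance $\sqrt{2\ln m}$ of the origin contribute $O(\sqrt{\log m})$ in total. The other facets contribute $O(1)$ by a union bound. We keep the idea of partitioning space by nearest points, but we use the faces of \emph{every} codimension.

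\subsection{First contribution: A dilation inequality for all polytopes}

Define the \emph{dilation rate} of $K$ by
\[
\Dil(K)=\frac{d}{ds}\ln\gamma(e^sK)\Big|_{s=0}.
\]
Up to normalization, this is the total convex influence of~\cite{DNS22} divided by $\gamma(K)$.

\begin{result}[Dilation inequality]\label{res:dil}
Every $m$-facet polytope with $\gamma(K)=e^{-t}>0$ satisfies $\Dil(K)\le70\,\psi_m(t)$. This is tight up to a constant for all $m\ge2$ and $0<t\le m/3$.
\end{result}

No assumption is made here on the normals or on the position of the origin. The upper bound in Result~\ref{res:gsa} follows by the divergence theorem.

To prove Result~\ref{res:dil}, we take a Gaussian point $x$ conditioned to lie in $K$, dilate it to $(1+\eps)x$, and project it back onto $K$. Let $d$ be the codimension of the face on which it lands. The displacement of $x$ is a vector field pointing into $K$, and integrating by parts bounds $\Dil(K)$ by $(1+1/\eps)$ times the average of $d$.

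It remains to show that $d$ is $O(t)$ on average. Doubling the distance of $(1+\eps)x$ from $K$ expands volume by $2^d$. It lowers the Gaussian density by a factor of roughly $\exp(O(\eps d\log m))$, because the motion takes place in a subspace spanned by $d$ of the $m$ normals. When $\eps$ is a small multiple of $1/\log m$, the expansion wins. Hence points with $d\gg t$ have total measure far below $e^{-t}$.

The relation between the divergence of a projection and the dimension of a face is familiar from shape-restricted regression~\cite{MW00}. Integration along normal cones is the basis of Steiner formulas, as in~\cite{MT14}. Our contribution is to apply both to the dilated point.

\subsection{Second contribution: A multiplicative invariance principle}

We call the polytope in Eq.~\eqref{eq:polytope} \emph{$\tau$-regular} if $\|a_j\|_\infty\le\tau$ for all $j$. Let $\U_n$ be the uniform distribution on $\{-1,1\}^n$.

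\begin{result}[Multiplicative invariance]\label{res:inv}
Let $K$ be a $\tau$-regular $m$-facet polytope containing the unit ball, let $\eta\in(0,1/2]$, and set $\Lambda=\ln\frac{8m}{\eta\,\gamma(K)}$. If $\tau\le c\,\eta^4/(\Lambda^6\ln^3(e+m))$, then
\[
\Big|\Pr_{\bx\sim\U_n}[\bx\in K]-\gamma(K)\Big|\le\eta\cdot\gamma(K).
\]
\end{result}

To obtain this conclusion from the additive principle of~\cite{HKM12}, one needs $\tau$ to be polynomially small in $\gamma(K)$. Here $\tau$ only has to be polynomially small in $1/\log(1/\gamma(K))$.

The proof follows the scheme of~\cite{HKM12}: compare a mollifier under the two distributions, then remove it by anti-concentration. We use the soft-max mollifier and its stability property~\cite{Cha05,CCK13}, with a symmetrized Lindeberg interpolation in the spirit of Deng and Zhang~\cite{DZ20}. The new input is a multiplicative anti-concentration bound, which comes from Result~\ref{res:dil}.

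\subsection{Applications}

\subsubsection{Lower tails of Gaussian maxima}

Gaussian concentration bounds the lower tail of a maximum from above. Result~\ref{res:dil} bounds it from below, for every covariance matrix.

\begin{result}[Lower tails]\label{res:max}
Let $\bz\in\R^m$ be a centered Gaussian vector whose largest coordinate has median $q>0$. Then, for all $s\ge0$,
\[
\Pr\Big[\max_j\bz_j\le e^{-s}q\Big]\ge2^{-(5m)^{70s}}.
\]
\end{result}

\subsubsection{Counting solutions of integer programs}

Estimating the density of $K$ in the cube to relative error by uniform sampling takes time inversely proportional to that density. Result~\ref{res:inv} reduces the task to computing a Gaussian volume.

\begin{result}[Counting with relative error]\label{res:count}
Under the hypotheses of Result~\ref{res:inv}, a randomized algorithm estimates $|K\cap\{-1,1\}^n|$ to relative error $O(\eta)$ in $\mathrm{poly}(n,m,1/\eta)$ arithmetic operations.
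\end{result}

For example, when $\tau=O(n^{-1/2})$, $m=\mathrm{poly}(n)$ and $\eta$ is constant, this covers densities down to $\exp(-\Omega(n^{1/12}/\sqrt{\log n}))$.

\subsection{Future work}

Our results leave the following questions open.

\emph{\textbf{1}. What happens for $t\le C\ln\ln m$?} The upper bound in Result~\ref{res:gsa} still holds there, but Eq.~\eqref{eq:nazarov} is stronger when $t$ is constant. We have not determined the transition between the two bounds.

\emph{\textbf{2}. What is the best constant in the dilation inequality?} We have not optimized the constant $70$. Are cubes asymptotically extremal?

\emph{\textbf{3}. How far does multiplicative invariance extend?} We do not claim that the exponents in Result~\ref{res:inv} are optimal, and our proof says nothing about non-regular polytopes on the cube.

\paragraph{Organization.} Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:dil} proves the dilation inequality and its consequence for maxima. Section~\ref{sec:gsa} treats surface area, anti-concentration and the matching examples. Section~\ref{sec:inv} proves the invariance principle and the counting result.

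\section{Preliminaries}\label{sec:prelim}

Bold letters denote random variables, and $\bg\sim\G^n$ is a standard Gaussian vector with density $\varphi_n$. We write $\varphi$ and $\Phi$ for the one-dimensional density and distribution function, and $Q=1-\Phi$. The letter $K$ always denotes a polytope as in Eq.~\eqref{eq:polytope}, with $m\ge1$ and $\gamma(K)=e^{-t}>0$. Thus $t>0$ and $K$ has nonempty interior. We write $\mathbb{E}_K$ for expectation conditioned on $\bg\in K$. The function $\psi_m(t)$ is increasing in $t$, and $\psi_m(t)/t$ is decreasing.

\subsection{Gaussian measure}

The first fact is Jensen's inequality for the conditional measure.

\begin{fact}\label{fac:jensen}
If $f(\bg)$ is integrable and $\E[e^{f(\bg)}]\le A$, then $\mathbb{E}_K[f(\bg)]\le t+\ln A$.
\end{fact}

Applying it to linear functions gives $\|\mathbb{E}_K[\bg]\|\le\sqrt{2t}$. The next fact follows by differentiating $\gamma(e^sK)=\int_Ke^{ns}\varphi_n(e^sx)\,dx$.

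\begin{fact}\label{fac:dil}
We have $\Dil(K)=\mathbb{E}_K[n-\|\bg\|^2]$. Moreover, $\frac{d}{ds}\ln\gamma(e^sK)=\Dil(e^sK)$ for all $s\in\R$.
\end{fact}

\begin{fact}[Divergence theorem]\label{fac:div}
Let $w:\R^n\to\R^n$ be Lipschitz and let $\nu$ be the outer unit normal of $K$. Then
\[
\int_K\big(\dv w(x)-\ip{x}{w(x)}\big)\,\varphi_n(x)\,dx=\int_{\partial K}\ip{w}{\nu}\,\varphi_n .
\]
\end{fact}

Unbounded $K$ causes no difficulty, since $w$ grows at most linearly. We also need the usual estimates for Gaussian tails.

\begin{fact}\label{fac:mills}
The ratio $\varphi/\Phi$ is decreasing on $\R$. For $\theta\ge1/4$ we have $Q(\theta)\le e^{-\theta^2/2}$ and $\theta\varphi(\theta)\ge c\,Q(\theta)\ln(1/Q(\theta))$. For $\theta\ge2$ we have $Q(\theta-1/\theta)\le C\,Q(\theta)$.
\end{fact}

\subsection{Projections onto polytopes}

Let $\Pi(y)$ be the point of $K$ nearest to $y$, and let $u(y)=y-\Pi(y)$. The map $\Pi$ is $1$-Lipschitz, and
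\begin{equation}\label{eq:obtuse}
\ip{x-\Pi(y)}{u(y)}\le0\qquad\text{for all }x\in K.
\end{equation}
For a nonempty face $F$ of $K$, including $F=K$, let $N_F$ be the cone generated by the normals $a_j$ of the inequalities that are tight on all of $F$. Let $V_F$ be the linear span of $N_F$. It is the orthogonal complement of the directions parallel to $F$.

\begin{fact}[Normal cone decomposition, see~\cite{Sch14}]\label{fac:faces}
The convex sets $R_F=\mathrm{relint}(F)+N_F$ partition $\R^n$. If $y=z+v$ with $z\in\mathrm{relint}(F)$ and $v\in N_F$, then $\Pi(y)=z$ and $u(y)=v$.
\end{fact}

For $y\in R_F$, we put $d(y)=\dim V_F$ and let $P_y$ be the orthogonal projection onto $V_F$. On $R_F$ the map $u$ is affine with linear part $P_y$. The boundaries of the finitely many sets $R_F$ have measure zero, so
\begin{equation}\label{eq:divu}
\dv u(y)=d(y)\qquad\text{for almost every }y.
\end{equation}

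\section{Dilation inequality for polytopes}\label{sec:dil}

\subsection{Properties of the projection}

We begin with an identity that weighs the codimension $d(y)$ against the cost of moving away from $K$.

\begin{lemma}\label{lem:double}
Let $\sigma>0$ and $\by=\sigma\bg$. Then
\[
\E\Big[2^{d(\by)}\exp\Big(-\frac{2\ip{\by}{u(\by)}+\|u(\by)\|^2}{2\sigma^2}\Big)\Big]=1.
\]
\end{lemma}

\begin{proof}
Fix a face $F$. By Fact~\ref{fac:faces}, the map $y\mapsto y+u(y)$ sends $z+v$ to $z+2v$. Since $N_F$ is a cone, this is a bijection of $R_F$ onto itself. It is affine with determinant $2^{\dim V_F}$. If $\rho$ is the density of $\by$, a change of variables gives
\[
\Pr[\by\in R_F]=\int_{R_F}2^{d(y)}\rho\big(y+u(y)\big)\,dy .
\]
The ratio $\rho(y+u(y))/\rho(y)$ is the exponential in the statement. Summing over $F$ proves the lemma.
\end{proof}

The next lemma is the only place where the number of facets is used.

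\begin{lemma}\label{lem:union}
Let $\sigma>0$, $\by=\sigma\bg$ and $\ell>0$. Then
\[
\E\Big[\exp\Big(\tfrac14\|P_{\by}\bg\|^2-\ell\,d(\by)\Big)\Big]\le\exp\big(\sqrt2\,me^{-\ell}\big).
\]
\end{lemma}

\begin{proof}
For a set $J\subseteq[m]$ indexing linearly independent normals, let $P^J$ project onto their span. Then $\|P^J\bg\|^2$ is chi-squared with $|J|$ degrees of freedom, so $\E[\exp(\|P^J\bg\|^2/4)]=2^{|J|/2}$. Every $P_y$ equals $P^J$ for some such $J$ with $|J|=d(y)$. Bounding the integrand by the sum over all these $J$, the expectation is at most
\[
\sum_{J\subseteq[m]}2^{|J|/2}e^{-\ell|J|}=\big(1+\sqrt2\,e^{-\ell}\big)^m\le\exp\big(\sqrt2\,me^{-\ell}\big).\qedhere
\]
\end{proof}

For a point obtained by dilating a point of $K$, the cost in Lemma~\ref{lem:double} is controlled by the quantity in Lemma~\ref{lem:union}.

\begin{lemma}\label{lem:dilated}
Let $x\in K$, $\eps>0$, $y=(1+\eps)x$ and $u=u(y)$. Then $\ip xu\ge0$ and
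\[
\frac{2\ip yu+\|u\|^2}{2(1+\eps)^2}\le\eps\,\|P_yx\|^2 .
\]
\end{lemma}

\begin{proof}
We have $x-\Pi(y)=u-\eps x$, so Eq.~\eqref{eq:obtuse} gives $\|u\|^2\le\eps\ip xu$. In particular $\ip xu\ge0$. As $u=P_yu$, we also have $\ip xu\le\|P_yx\|\cdot\|u\|$. These two inequalities give $\|u\|\le\eps\|P_yx\|$, and hence $\ip xu\le\eps\|P_yx\|^2$. Finally,
\[
2\ip yu+\|u\|^2\le(2+3\eps)\ip xu\le2(1+\eps)^2\ip xu.\qedhere
\]
\end{proof}

\subsection{Main theorem: Bounding the dilation rate}

\begin{theorem}\label{thm:dil}
Every $m$-facet polytope with $\gamma(K)=e^{-t}>0$ satisfies $\Dil(K)\le70\,\psi_m(t)$.
\end{theorem}

\begin{proof}
Set
\[
\ell=\ln(e+m/t)\ge1,\qquad \eps=\frac1{12\ell},\qquad \by=(1+\eps)\bg,\qquad \bar d=\mathbb{E}_K[d(\by)].
\]

\paragraph{Bounding the average codimension.} Apply Fact~\ref{fac:jensen} to Lemma~\ref{lem:double} with $\sigma=1+\eps$, and use Lemma~\ref{lem:dilated} on the event $\bg\in K$. This gives
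\begin{equation}\label{eq:first}
(\ln2)\,\bar d\le t+\eps\,\mathbb{E}_K\big[\|P_{\by}\bg\|^2\big].
\end{equation}
Next apply Fact~\ref{fac:jensen} to Lemma~\ref{lem:union}. Since $me^{-\ell}\le t$,
\begin{equation}\label{eq:second}
\mathbb{E}_K\big[\|P_{\by}\bg\|^2\big]\le4(1+\sqrt2)\,t+4\ell\bar d\le10t+4\ell\bar d .
\end{equation}
Substitute Eq.~\eqref{eq:second} into Eq.~\eqref{eq:first}. We have $4\eps\ell=1/3$ and $10\eps\le5/6$, so
\begin{equation}\label{eq:dbar}
\bar d\le\frac{11/6}{\ln2-1/3}\,t\le5.1\,t .
\end{equation}

\paragraph{From codimension to dilation.} Consider the Lipschitz vector field
\[
w(x)=\Pi\big((1+\eps)x\big)-x=\eps x-u\big((1+\eps)x\big).
\]
Since $x+w(x)\in K$ and $K$ is convex, $\ip w\nu\le0$ on $\partial K$. Write $y=(1+\eps)x$. By Eq.~\eqref{eq:divu}, for almost every $x$,
\[
\dv w(x)-\ip x{w(x)}=\eps\big(n-\|x\|^2\big)-(1+\eps)\,d(y)+\ip x{u(y)} .
\]
By Fact~\ref{fac:div}, the left side has nonpositive average under $\mathbb{E}_K$. By Lemma~\ref{lem:dilated}, the last term is nonnegative on $K$. Fact~\ref{fac:dil} and Eq.~\eqref{eq:dbar} now give
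\[
\Dil(K)\le\Big(1+\frac1\eps\Big)\bar d\le13\ell\cdot5.1\,t\le70\,\psi_m(t).\qedhere
\]
\end{proof}

Dilates of $K$ are again $m$-facet polytopes. So the function $T(s)=-\ln\gamma(e^{-s}K)$ satisfies
\begin{equation}\label{eq:ode}
T(0)=t,\qquad T'(s)\le70\,\psi_m\big(T(s)\big)\quad\text{for all }s\in\R .
\end{equation}
If $0\in K$, then $T$ is also nondecreasing.

\subsection{Application: Gaussian maxima}

\begin{corollary}\label{cor:max}
Let $\bz\in\R^m$ be a centered Gaussian vector that is not identically zero, and let $H(q)=\Pr[\max_j\bz_j\le q]$. For $q>0$, $t=\ln(1/H(q))$ and $s\ge0$,
\[
q\,H'(q)\le70\,\psi_m(t)\,H(q)\qquad\text{and}\qquad H(e^{-s}q)\ge\exp\big(-t\,(e+m/t)^{70s}\big).
\]
\end{corollary}

\begin{proof}
Write $\bz=A\bg$ and let $K=\{x:(Ax)_j\le q\text{ for all }j\}$. After discarding zero rows and normalizing, this is a polytope with at most $m$ facets and with $0$ in its interior. Moreover $H(e^{-s}q)=e^{-T(s)}$. The first claim is Eq.~\eqref{eq:ode} at $s=0$. For $s\ge0$ we have $T(s)\ge t$, so $T'(s)\le70\ln(e+m/t)\,T(s)$. Integrating gives the second claim.
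\end{proof}

Result~\ref{res:max} is the case $t=\ln2$, because $e+m/\ln2\le5m$.

\section{Geometric properties of small polytopes}\label{sec:gsa}

\subsection{Gaussian surface area}

\begin{theorem}\label{thm:gsa}
Let $K$ be an $m$-facet polytope with $\gamma(K)=e^{-t}$ that contains the ball of radius $r>0$ around a point $p$. Then
\[
\GSA(K)\le\frac{70\,\psi_m(t)+\|p\|\sqrt{2t}}{r}\cdot\gamma(K).
\]
\end{theorem}

\begin{proof}
On $\partial K$ we have $\ip{x-p}{\nu}\ge r$. Fact~\ref{fac:div} with $w(x)=x-p$ gives
\[
r\cdot\GSA(K)\le\gamma(K)\big(\Dil(K)+\ip p{\mathbb{E}_K[\bg]}\big).
\]
Now use Theorem~\ref{thm:dil} and $\|\mathbb{E}_K[\bg]\|\le\sqrt{2t}$.
\end{proof}

\subsection{Multiplicative anti-concentration}

Recall that $K_\delta$ is obtained by adding $\delta$ to every threshold.

\begin{lemma}\label{lem:anti}
Suppose that $\theta_j\ge r>0$ for all $j$, and let $M=140(t+1)\ln(e+m)/r$. For $0\le\delta\le1/M$,
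\[
e^{-M\delta}\gamma(K)\le\gamma(K_{-\delta})\le\gamma(K_\delta)\le e^{M\delta}\gamma(K).
\]
\end{lemma}

\begin{proof}
Let $s=2\delta/r$. Since $\delta/r\le1/2$ and $\theta_j\ge r$,
\[
e^{-s}K\subseteq(1-\delta/r)K\subseteq K_{-\delta}\subseteq K_\delta\subseteq(1+\delta/r)K\subseteq e^sK .
\]
By Eq.~\eqref{eq:ode}, wherever $T\le t+1$ we have $0\le T'\le70\,\psi_m(t+1)\le Mr/2$. The condition $T\le t+1$ holds on $[-s,0]$ by monotonicity. It also holds on $[0,s]$: at this speed $T$ needs time at least $2/(Mr)\ge s$ to rise from $t$ to $t+1$. Hence $|T(\pm s)-t|\le Mrs/2=M\delta$.
\end{proof}

\subsection{Matching examples}

We first show that cubes match Theorem~\ref{thm:dil}, which completes the proof of Result~\ref{res:dil}.

\begin{lemma}\label{lem:cube}
For $m\ge2$ and $0<t\le m/3$, there is an $m$-facet polytope with $\gamma(K)=e^{-t}$ and $\Dil(K)\ge c\,\psi_m(t)$.
\end{lemma}

\begin{proof}
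Let $k=\lfloor m/2\rfloor\ge m/3$ and $K=[-\theta,\theta]^k$, where $1-2Q(\theta)=e^{-t/k}$. As $t\le k$, we have $\theta\ge1/4$ and $t/(4k)\le Q(\theta)\le t/(2k)$. By Fact~\ref{fac:mills},
\[
\Dil(K)=\frac{2k\,\theta\varphi(\theta)}{1-2Q(\theta)}=\Omega\big(t\ln(2k/t)\big)=\Omega\big(\psi_m(t)\big).\qedhere
\]
\end{proof}

The facets of this cube lie at distance about $\sqrt{\ln(e+m/t)}$ from the origin, so its surface area falls short of Result~\ref{res:gsa} by that factor. We use one more coordinate to tilt the facets until they lie at constant distance. Together with Theorem~\ref{thm:gsa} for $p=0$ and $r=1$, the next theorem proves Result~\ref{res:gsa}.

\begin{theorem}\label{thm:pyramid}
For all large $m$ and $C\ln\ln m\le t\le m/150$, there is an $m$-facet polytope containing the unit ball with $\gamma(K)=e^{-t}$ and $\GSA(K)\ge c\,\psi_m(t)\,\gamma(K)$.
\end{theorem}

\begin{proof}
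Let $k=\lfloor m/2\rfloor$, and define $\theta_*$ by $kQ(\theta_*)=1$. For large $m$ we have $2\le\theta_*\le\sqrt{2\ln m}$. For $\theta\in[2,\theta_*]$, put $b(x_0)=\theta(1-|x_0|/2)$ and
\[
K^\theta=\{(x_0,x_1,\dots,x_k):\ x_j\le b(x_0)\text{ for all }j\in[k]\}.
\]
This polytope has $2k$ facets, each at distance $\theta/\sqrt{1+\theta^2/4}\ge\sqrt2$ from the origin. So it contains the unit ball.

\paragraph{Surface area.} Each facet is part of a graph $x_j=b(x_0)$. Integrating over $x_0$,
\[
\gamma(K^\theta)=\int\varphi(x_0)\,\Phi(b)^k\,dx_0,\qquad
\GSA(K^\theta)=\sqrt{1+\theta^2/4}\int\varphi(x_0)\,k\,\varphi(b)\,\Phi(b)^{k-1}\,dx_0 .
\]
Since $b\le\theta$ and $\varphi/\Phi$ is decreasing, $\varphi(b)/\Phi(b)\ge\varphi(\theta)$. Writing $\mu=kQ(\theta)$ and using Fact~\ref{fac:mills},
\begin{equation}\label{eq:ratio}
\frac{\GSA(K^\theta)}{\gamma(K^\theta)}\ge\frac{k\,\theta\varphi(\theta)}2=\Omega\big(\mu\ln(k/\mu)\big).
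\end{equation}

\paragraph{Measure.} On the one hand, $\gamma(K^\theta)\le\Phi(\theta)^k\le e^{-\mu}$. On the other hand, the event $|x_0|\le2/\theta^2$ has probability at least $1/\theta^2$. On this event $b\ge\theta-1/\theta>0$, so $\Phi(b)^k\ge e^{-2kQ(b)}\ge e^{-C'\mu}$ by Fact~\ref{fac:mills}. Therefore
\begin{equation}\label{eq:measure}
\mu\le\ln\big(1/\gamma(K^\theta)\big)\le C'\mu+\ln(2\ln m).
\end{equation}

\paragraph{Choosing $\theta$.} At $\theta=2$ the middle term of Eq.~\eqref{eq:measure} is at least $kQ(2)\ge m/150\ge t$. At $\theta=\theta_*$ it is at most $C'+\ln(2\ln m)$, which is at most $t/2$ if $C$ is large. By continuity, some $\theta$ has $\gamma(K^\theta)=e^{-t}$. For this $\theta$, Eq.~\eqref{eq:measure} gives $t/(2C')\le\mu\le t$. Then Eq.~\eqref{eq:ratio} is $\Omega(t\ln(k/t))=\Omega(\psi_m(t))$.
\end{proof}

\section{Invariance principle for small polytopes}\label{sec:inv}

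\subsection{Invariance principle for the soft-max mollifier}

For $\kappa>0$ and thresholds $\theta'_1,\dots,\theta'_m$, define
\begin{equation}\label{eq:mollifier}
f(x)=\Big(1+\sum_{j=1}^me^{\kappa(\ip{a_j}x-\theta'_j)}\Big)^{-1}.
\end{equation}
The derivatives of $f$ are bounded by multiples of $f$ itself. This makes the Lindeberg error multiplicative.

\begin{lemma}\label{lem:lindeberg}
There is a constant $C_0\ge1$ such that the following holds. If $\|a_j\|_\infty\le\tau$ for all $j$ and $\kappa\tau\le1/3$, then
\[
\Big|\ln\E_{\bx\sim\U_n}[f(\bx)]-\ln\E_{\bg\sim\G^n}[f(\bg)]\Big|\le C_0\,\kappa^3\tau .
\]
\end{lemma}

\begin{proof}
Let $\pi_j(x)=f(x)\,e^{\kappa(\ip{a_j}x-\theta'_j)}$, so that $\sum_j\pi_j\le1$. Write $a_{ji}$ for the $i$th entry of $a_j$, and define
\[
\omega_i(x)=f(x)\sum_j\pi_j(x)\,|a_{ji}|^3 .
\]
We claim that, for all $x\in\R^n$ and $h\in\R$,
\begin{equation}\label{eq:omega}
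\sum_i\omega_i(x)\le\tau f(x),\qquad|\partial_i^3f(x)|\le12\kappa^3\omega_i(x),\qquad\omega_i(x+he_i)\le e^{|h|}\omega_i(x).
\end{equation}
The first inequality holds because $\sum_i|a_{ji}|^3\le\tau\|a_j\|^2=\tau$.

For the second, let $\bv$ equal $a_{ji}$ with probability $\pi_j(x)$, and $0$ with the remaining probability. The first three derivatives of $L=\ln f$ in direction $e_i$ are
\[
L'=-\kappa\E[\bv],\qquad L''=-\kappa^2\,\mathrm{Var}[\bv],\qquad L'''=-\kappa^3\E\big[(\bv-\E\bv)^3\big].
\]
Hence $|\partial_i^3f|=f\cdot|L'''+3L'L''+(L')^3|\le(8+3+1)\,\kappa^3f\,\E|\bv|^3=12\kappa^3\omega_i$.

The third inequality follows from $|\partial_i\ln(f\pi_j)|=|2L'+\kappa a_{ji}|\le3\kappa\tau\le1$.

For $p\in[0,1]$, let $\bz$ have independent coordinates, each a uniform sign with probability $p$ and a standard Gaussian otherwise. Let $W(p)=\E[f(\bz)]$, a polynomial in $p$ that is positive on $[0,1]$. Write $\bz^{i\to h}$ for $\bz$ with its $i$th coordinate set to $h$. With $\bx$ and $\bg$ independent of $\bz$,
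\[
W'(p)=\sum_{i=1}^n\E\big[f(\bz^{i\to\bx_i})-f(\bz^{i\to\bg_i})\big].
\]
Expand $h\mapsto f(\bz^{i\to h})$ to second order at $h=0$. By Eq.~\eqref{eq:omega}, the remainder is at most $2\kappa^3|h|^3e^{|h|}\omega_i(\bz^{i\to0})$ in absolute value. The terms of order at most two cancel in expectation, since $\bx_i$ and $\bg_i$ have the same first two moments. Thus
\[
|W'(p)|\le C\kappa^3\sum_i\E\big[\omega_i(\bz^{i\to0})\big].
\]
By Eq.~\eqref{eq:omega}, independence and $\E|\bz_i|\le1$,
\[
\E[\omega_i(\bz)]\ge\E\big[e^{-|\bz_i|}\big]\cdot\E\big[\omega_i(\bz^{i\to0})\big]\ge e^{-1}\E\big[\omega_i(\bz^{i\to0})\big].
\]
Summing over $i$ gives $|W'(p)|\le eC\kappa^3\tau\,W(p)$. Integrating $W'/W$ over $[0,1]$ proves the lemma.
\end{proof}

\subsection{Invariance principle for regular polytopes}

We now combine Lemmas~\ref{lem:anti} and~\ref{lem:lindeberg}. The case $r=1$ of the next theorem is Result~\ref{res:inv}.

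\begin{theorem}\label{thm:inv}
Let $K$ be a $\tau$-regular $m$-facet polytope with $\theta_j\ge r$ for all $j$, where $0<r\le1$. Let $\eta\in(0,1/2]$ and $\Lambda=\ln\frac{8m}{\eta\,\gamma(K)}$. If
\[
\tau\le\frac{c\,\eta^4r^3}{\Lambda^6\ln^3(e+m)},
\]
then $\big|\Pr_{\bx\sim\U_n}[\bx\in K]-\gamma(K)\big|\le\eta\,\gamma(K)$.
\end{theorem}

\begin{proof}
Write $\alpha=\gamma(K)=e^{-t}$ and take $M$ from Lemma~\ref{lem:anti}. Set $\delta=\eta/(8M)$ and $\kappa=2\Lambda/\delta$. Since $t+1\le\Lambda$,
\[
1\le\kappa\le\frac{2240\,\Lambda^2\ln(e+m)}{\eta r}.
\]
If $c$ is small enough, the hypothesis gives $C_0\kappa^3\tau\le\eta/8$, and in particular $\kappa\tau\le1/3$.

Let $f_+$ and $f_-$ be the functions in Eq.~\eqref{eq:mollifier} with thresholds $\theta_j+\delta/2$ and $\theta_j-\delta/2$. We have $\kappa\delta/2=\Lambda$ and $me^{-\Lambda}=\alpha\eta/8$. Therefore
\begin{align*}
f_+&\ge e^{-\eta/8}\ \text{ on }K, & f_+&\le\alpha\eta/8\ \text{ outside }K_\delta,\\
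f_-&\ge e^{-\eta/8}\ \text{ on }K_{-\delta}, & f_-&\le\alpha\eta/8\ \text{ outside }K,
\end{align*}
and both functions take values in $[0,1]$. By Lemma~\ref{lem:lindeberg} and then Lemma~\ref{lem:anti},
\[
\Pr[\bx\in K]\le e^{\eta/8}\E[f_+(\bx)]\le e^{\eta/4}\E[f_+(\bg)]\le e^{\eta/4}\Big(e^{\eta/8}+\frac\eta8\Big)\alpha\le(1+\eta)\alpha .
\]
In the same way,
\[
\Pr[\bx\in K]\ge\E[f_-(\bx)]-\frac{\alpha\eta}8\ge e^{-\eta/4}\gamma(K_{-\delta})-\frac{\alpha\eta}8\ge\Big(e^{-3\eta/8}-\frac\eta8\Big)\alpha\ge(1-\eta)\alpha .\qedhere
\]
\end{proof}

Some dependence on $r$ is necessary. For odd $n$, the slab $\{|\sum_ix_i|\le1/2\}$ is $n^{-1/2}$-regular and has Gaussian measure $\Theta(n^{-1/2})$, but it contains no point of the cube.

\subsection{Application: Approximate counting}

We use the following theorem of Cousins and Vempala.

\begin{fact}[\cite{CV18}]\label{fac:cv}
Given a membership oracle for a convex set $K\subseteq\R^n$ containing the unit ball, a randomized algorithm estimates $\gamma(K)$ to relative error $\eta$, with probability at least $3/4$, using $\mathrm{poly}(n,1/\eta)$ oracle calls and arithmetic operations.
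\end{fact}

\begin{proof}[Proof of Result~\ref{res:count}]
Run the algorithm of Fact~\ref{fac:cv}, answering each oracle call in $O(nm)$ operations, and multiply its output by $2^n$. By Theorem~\ref{thm:inv}, the ratio of this number to $|K\cap\{-1,1\}^n|$ lies between $(1-\eta)/(1+\eta)$ and $(1+\eta)/(1-\eta)$ with probability at least $3/4$.
\end{proof}

\end{document}
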